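\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^{d-1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Sobolev regularity of Gauss mass transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T=\varphi\frac{\nabla\varphi}{|\nabla\varphi|}$ be the Gauss mass transport of a probability measure on an arbitrary convex body to a probability measure on a ball. We prove that $\varphi\in W^{1,1}$ if the densities are bounded above and below. The change of variables formula then has no singular part and holds almost everywhere on almost every level surface. Away from the boundary and from the minimum of $\varphi$ we obtain $\varphi\in W^{1,p}$ with an explicit $p>1$ independent of the dimension. Every finite $p$ is admissible for continuous densities, and $|\nabla\varphi|$ and the Gauss curvature have two-sided bounds for H\"older densities. Examples show that these three cases are different.
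\end{abstract}

\maketitle

Keywords: Gauss mass transport, Gauss curvature flow, parabolic Monge--Amp\`ere equation, change of variables, reverse H\"older inequality.

\section{Introduction}

A Gauss mass transport is a mapping
$$
T=\varphi\cdot{\rm n},
$$
where $\varphi$ has convex sublevel sets $A_r=\{\varphi\le r\}$ and ${\rm n}(x)$ is the outer unit normal to $A_{\varphi(x)}$ at $x$. Bogachev and Kolesnikov \cite{BK} showed that a mapping of this form takes a given measure $\mu=\rho_0\,dx$ on a convex body $A\subset\R^d$ to a given measure $\nu=\rho_1\,dx$ on a ball $B_R$. The surfaces $\partial A_r$ move by a weighted Gauss curvature flow. Thus $T$ is to the parabolic Monge--Amp\`ere equation what the optimal transport is to the elliptic one.

The main theorem of Kolesnikov \cite{K} is the change of variables formula
\begin{equation}\label{cv0}
K\,|D_a\varphi|\,\varphi^{d-1}\rho_1(T)=\rho_0\qquad\mu\mbox{-a.e.},
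\end{equation}
where $K$ is the Gauss curvature of the level surface. In \cite{K} the potential is only of bounded variation, and $D_a\varphi$ is the absolutely continuous part of its derivative. The formula does not see the singular part. In particular, it allows $K$ to vanish on a set of positive area on every level surface.

Our purpose is to remove the singular part without any smoothness assumption, and to quantify the result. Suppose that $\rho_0$ and $\rho_1$ are bounded above and below (for $\rho_1$ this is needed only away from the origin). We prove the following.

\begin{itemize}
\item[1)] $\varphi\in W^{1,1}(\Int A)$. Formula (\ref{cv0}) holds with the full gradient of $\varphi$, and it holds $\HH$-a.e. on $\partial A_r\cap\Int A$ for almost every $r$ (Theorem \ref{thmCV}).
\item[2)] If $1\le\rho_i/q_i\le\kappa_i$ for some positive continuous functions $q_0,q_1$, then $|\nabla\varphi|$ and $1/|\nabla\varphi|$ belong to $L^p_{loc}(\Int A\setminus A_0)$ for
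$$
1<p<p(\kappa):=\sqrt{\frac{\kappa}{\kappa-1}},\qquad\kappa=\kappa_0\kappa_1 .
$$
For continuous densities this means all $p<\infty$. The bound for $|\nabla\varphi|$ holds up to $\partial A$ if $\partial A$ is $C^2$ with positive curvature (Theorems \ref{thmPhi} and \ref{thmH}).
\item[3)] If the densities are H\"older continuous, then $|\nabla\varphi|$ and $K$ lie between positive constants locally in $\Int A\setminus A_0$ (Theorem \ref{thmLip}).
\end{itemize}
The body $A$ is arbitrary and may have flat sides and edges.

Let us compare this with earlier work. In the elliptic case, $W^{2,p}$ estimates for continuous densities are due to Caffarelli \cite{C}. For bounded densities the singular part of the Hessian was excluded by De Philippis and Figalli \cite{DF}, and higher integrability was proved in \cite{DFS}, \cite{Sch}. In our problem the level surfaces are locally graphs of convex solutions to
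\begin{equation}\label{pma}
U_t=b\,\det D^2U ,
\end{equation}
where $b$ is determined by the densities and $|\nabla\varphi|$ is comparable to $1/U_t$. The higher integrability and boundedness results for $U_t$ and $1/U_t$ that we know in general dimension require derivatives of the data. The a~priori $L^p$ estimate of $\nabla\varphi$ in \cite[Section 4]{K} assumes $\rho_1=C|y|^{1-d}$ and $\nabla\rho_0/\rho_0\in L^p(\mu)$. The pointwise estimates there involve $\nabla\rho_0$ and $\partial_r\rho_1$. For the Legendre transform of (\ref{pma}), that is $-u_t\det D^2u=f$, Wang and Wang \cite{WW} take $f$ Lipschitz, and Guti\'errez and Huang \cite{GH} impose growth conditions on $f_t$. For bounded measurable $b$ the closest work is that of Daskalopoulos and Savin \cite{DS}. They prove strict convexity and $C^{1,\alpha}$ regularity in space at points which have moved, and H\"older continuity in time. These properties do not exclude a singular part of $D\varphi$. For $d=2$ equation (\ref{pma}) is uniformly parabolic, and our $L^p$ bounds are akin to the reverse H\"older inequalities for adjoint solutions in \cite{FS}, \cite{E}.

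The elliptic proofs cover level sets by sections. We use no covering argument. Let $H(r,\cdot)$ be the support function of $A_r$. We consider the set $O_L$ where $\varphi$ has a difference quotient larger than $L$ along a family of rays, and the set $E_L$ where $H$ has a correspondingly small difference quotient in $r$. The rising sun lemma of F.~Riesz bounds the mean of the derivative of $\varphi$ over $O_L$, and the mean of its reciprocal over $E_L$. It is easy to see that $T^{-1}(E_L)\subset O_L$. The main step is the opposite bound $\mu(O_L)\le C\nu(E_L)$, which comes from the Gauss map of an envelope of homothetic copies of the sets $A_r$.

Several ingredients have a history. Envelopes replace a covering argument in Mooney's proof of the Krylov--Safonov theorem \cite{Mo}. Comparison of a solution with its dilations is used by B\'enilan and Crandall \cite{BC}. The passage to higher integrability follows Gehring \cite{G}, and $p(\kappa)$ is the sharp integrability exponent of $A_2$ weights on an interval \cite{Ko}, \cite{V}.

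Section 2 contains the basic facts about $T$, and Section 3 four lemmas of real analysis. In Sections 4 and 5 we prove the estimates for $\varphi$ and $H$. The change of variables formula is derived in Section 6, and H\"older densities are treated in Section 7. In Section 8 we show that no $p>1$ serves for all bounded densities, and that continuous densities do not give a Lipschitz potential.

\section{Existence and basic properties}

Let $d\ge2$ and $t_+=\max(t,0)$. A point $r\theta\in B_R$ with $\theta\in S^{d-1}$ is written $(r,\theta)$, and
$$
\nu=P\,dr\,d\theta,\qquad P(r,\theta)=r^{d-1}\rho_1(r\theta).
$$
Our standing assumptions are:
\begin{itemize}
\item[A1)] $A$ is a compact convex set with nonempty interior, and $\mu=\rho_0\,dx$, $\nu=\rho_1\,dx$ are probability measures on $A$ and $B_R$;
\item[A2)] $\rho_0$ and $1/\rho_0$ are bounded on $A$;
\item[A3)] $\rho_1$ and $1/\rho_1$ are bounded on $\{r_0\le|y|\le R\}$ for every $r_0>0$.
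\end{itemize}

\medskip
{\bf Theorem (Bogachev, Kolesnikov \cite{BK}).} {\it There is a function $\varphi\colon A\to[0,R]$ with compact convex sublevel sets $A_r$ such that $A_{\varphi(x)}$ has an outer unit normal ${\rm n}(x)$ at almost every $x$, and $T=\varphi\cdot{\rm n}$ takes $\mu$ to $\nu$.}
\medskip

Our results hold for every function with these properties. In particular, we use only the lower semicontinuity of $\varphi$. Put $A_r=A$ for $r>R$ and
$$
H(r,\theta)=\max_{x\in A_r}\langle x,\theta\rangle .
$$
This function is nondecreasing in $r$ and uniformly Lipschitz in $\theta$. Moreover,
\begin{equation}\label{holdH}
H(s,\theta)-H(r,\theta)\le C(r_0)\,(s-r)^{1/d},\qquad 0<r_0\le r\le s .
\end{equation}
Indeed, $A_{r_0}$ has positive measure, so it contains a ball. Let $\delta$ be the left-hand side of (\ref{holdH}). Shrinking the ball towards a support point of $A_s$ in the direction $\theta$, we find a ball of radius $c\delta$ in $A_s\setminus A_r$. On the other hand, $\mu(A_s\setminus A_r)=\nu(B_s\setminus B_r)\le C(s-r)$.

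Since $\HH(\partial A_r)\le\HH(\partial A)$, the coarea formula \cite[Theorem 3.40]{AFP} shows that $\varphi\in BV(\Int A)$ and
\begin{equation}\label{coarea}
|D\varphi|(B)=\int_0^R\HH(B\cap\partial A_r)\,dr
\end{equation}
for Borel sets $B\subset\Int A$. We write $D\varphi=\nabla\varphi\,dx+D_s\varphi$, where $D_s\varphi$ is singular. Then $\nabla\varphi$ is the approximate gradient of $\varphi$ almost everywhere \cite[Theorem 3.83]{AFP}.

We shall also use the following fact. For a closed convex set, the directions $\theta$ with more than one support point form a null set. For compact sets this is the almost everywhere differentiability of the support function. The general case follows by intersecting with large balls.

\begin{lemma}\label{basic}
There is a Borel set $A'\subset\Int A$ of full measure on which $T$ is injective, such that $\nu(T(B))=\mu(B)$ for Borel $B\subset A'$. For $x\in A'$ and $(r,\theta)=T(x)$ one has $0<r<R$ and
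\begin{itemize}
\item[1)] $H_r(r,\theta)$ exists, is finite and positive, and $\nabla\varphi(x)=\theta/H_r(r,\theta)$;
\item[2)] $\theta$ is the only outer unit normal to $A_r$ at $x$;
\item[3)] $H(\cdot,\theta)$ is strictly increasing on $(0,R]$.
\end{itemize}
\end{lemma}

\begin{proof}
For almost every $(r,\theta)$ the support point of $A_r$ in the direction $\theta$ is unique and $H_r(r,\theta)$ exists and is finite. Hence this holds at $T(x)$ for almost every $x$. This gives injectivity. Injective Borel mappings preserve Borel sets, and the equality of measures follows.

Let $\varphi$ be approximately differentiable at such an $x$. The function $z\mapsto H(\varphi(z),\theta)-\langle z,\theta\rangle$ is nonnegative and vanishes at $x$. Therefore $H_r(r,\theta)\nabla\varphi(x)=\theta$, which is 1). If $\theta'$ is an outer normal to $A_r$ at $x$, then $\varphi(z)>\varphi(x)$ whenever $\langle z-x,\theta'\rangle>0$. So $\nabla\varphi(x)$ is a nonnegative multiple of $\theta'$, which gives 2). By 1), $H_r>0$ almost everywhere. Hence $H(\cdot,\theta)$ is strictly increasing for almost every $\theta$.
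\end{proof}

\section{Rising sun lemmas and reverse H\"older inequalities}

The first two lemmas are forms of the rising sun lemma. We include the proofs because our functions may have jumps. The singular part of the derivative of a monotone function $f$ is denoted by $D_sf$.

\begin{lemma}\label{sun1}
Let $f\colon\R\to\R$ be bounded and nondecreasing, and let $L>0$. Let $O$ be the set of $\xi$ such that $f(\xi+\tau)-f(\xi)>L\tau$ for some $\tau>0$, and suppose that $L\tau\le\ell$ for all such pairs $(\xi,\tau)$. Let $W>0$ be continuous, with $k^{-1}\le W(\xi+\tau)/W(\xi)\le k$ for $\xi\in O$ and $0\le\tau\le\ell/L$. Then
$$
\int_OWf'\,d\xi+\int_\R W\,dD_sf\le kL\int_OW\,d\xi .
$$
\end{lemma}

\begin{proof}
We may take $f$ right-continuous, which removes at most countably many points from $O$. The function $\tilde f(\xi)=\max_{\tau\ge0}(f(\xi+\tau)-L\tau)$ is nondecreasing and $L$-Lipschitz, and $O=\{\tilde f>f\}$ is open. The maximum is attained at a point $\xi+\tau\notin O$. So each component $(\alpha,\beta)$ of $O$ has length at most $\ell/L$, and
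$$
Df((\alpha,\beta])=\tilde f(\beta)-\tilde f(\alpha)\le L(\beta-\alpha).
$$
Hence $\int_{(\alpha,\beta]}W\,dDf\le kL\int_\alpha^\beta W\,d\xi$. It remains to note that $D_sf$ is concentrated on the intervals $(\alpha,\beta]$. Indeed, all points slightly to the left of a jump lie in $O$, and $f'=+\infty$ almost everywhere with respect to the continuous singular part.
\end{proof}

\begin{lemma}\label{sun2}
Let $h$ be nonincreasing and left-continuous on $(t_0,t_1]$, and let $L>0$. Let $E$ be the set of $t$ such that $0<e^{t/L}h(t)<e^{s/L}h(s)$ for some $s\in(t,t_1]$. Then $E$ is open and contains every $t<t_1$ with $h(t)>-Lh'(t)$. Let $I$ be a component of $E$. The set $\Sigma(t)$ of maximum points of $e^{s/L}h(s)$ on $[t,t_1]$ is the same for all $t\in I$, its least element is the right end of $I$, and
$$
\int_I\frac{-h'}{h}\,dt\le\frac{|I|}{L}.
$$
\end{lemma}

\begin{proof}
The function $e^{s/L}h(s)$ is upper semicontinuous, so $E$ is open and $\Sigma(t)$ is nonempty and compact. If $h(t)>-Lh'(t)$, this function is positive and has positive derivative at $t$, so $t\in E$. Let $t\in I$ and $\beta=\min\Sigma(t)$. Then $[t,\beta)\subset E$, $\beta\notin E$, and $\Sigma$ is constant on $[t,\beta)$. Finally, $\int_t^\beta(-h'/h)\le\log(h(t)/h(\beta))<(\beta-t)/L$.
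\end{proof}

In the next two lemmas $\mm$ is a finite measure on a space $Y$ and $w\colon Y\to[0,\infty)$ is measurable. For $L\ge L_0$ we are given measurable sets $E_L$ with $\{w>L\}\subset E_L\subset\{w>0\}$, up to null sets.

\begin{lemma}\label{gehring}
Let $\kappa>1$. Suppose that for every $L\ge L_0$ there is a measure $\mm_L\le\mm$ on $E_L$ with
$$
\int_{E_L}w\,d\mm\le\kappa L\,\mm_L(E_L),\qquad\int_{E_L}\frac{d\mm_L}{w}\le\frac{\mm_L(E_L)}{L}.
$$
Then $\mm(w>L)+\mm_L(E_L)\le CL^{-p(\kappa)}$ for $L\ge L_0$, where $C$ depends only on $\kappa$, $L_0$ and $\mm(Y)$.
\end{lemma}

\begin{proof}
Combining the two assumptions, we get
$$
\int_{E_L}\frac wL\,d\mm\le\int_{E_L}\Bigl(2\kappa-\frac{\kappa L}{w}\Bigr)d\mm_L\le\int_{E_L}\Bigl(2\kappa-\frac{\kappa L}{w}\Bigr)_+d\mm .
$$
Thus $\int_{E_L}F(w/L)\,d\mm\le0$, where $F(s)=s-(2\kappa-\kappa/s)_+$. Let $s_\pm=\kappa\pm\sqrt{\kappa^2-\kappa}$, so that $s_-<1<s_+$. We have $F\ge0$ on $(0,s_-]$, and $F(s)=(s-s_-)(s-s_+)/s$ for $s\ge s_-$. In particular $F\le0$ on $[s_-,1]$. Since $E_L\supset\{w>L\}$, replacing $E_L$ by $\{w>s_-L\}$ does not increase the integral. With $t=s_-L$ and $b=s_+/s_-$ this reads
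$$
\int_{\{w>t\}}\frac{(w-t)(w-bt)}{w}\,d\mm\le0 .
$$
Put $G(t)=\int_{\{w>t\}}(w-t)^2w^{-1}d\mm$. Then
$$
G(t)\le(b-1)\,t\int_{\{w>t\}}\frac{w-t}{w}\,d\mm=-\frac{b-1}{2}\,tG'(t),\qquad t\ge s_-L_0 .
$$
Hence $G(t)\le(b-1)t\,\mm(Y)$, and $t^{2/(b-1)}G(t)$ is nonincreasing. Now $1+2/(b-1)=p(\kappa)$ and $\mm(w>2t)\le2G(t)/t$. This proves the bound for $\mm(w>L)$. By Chebyshev's inequality and the second assumption, $\mm_L(E_L)\le2\mm(w>L/2)$.
\end{proof}

\begin{lemma}\label{degiorgi}
Suppose that the sets $E_L$ decrease in $L$, and that for a bounded function $\ell\ge0$ and constants $0<\alpha\le1$, $\beta>0$,
\begin{gather}
\int_{E_L}\frac{(w-L)^2}{wL}\,d\mm\le C\ell(L)^\alpha\,\mm(E_L),\label{dg1}\\
\ell(L')\le\frac{CL'}{L'-L}\,\mm(E_L)^\beta\qquad(L'>L\ge L_0).\label{dg2}
\end{gather}
Then $w\in L^\infty(\mm)$.
\end{lemma}

\begin{proof}
We use De Giorgi's iteration. By (\ref{dg1}) and Chebyshev's inequality, $\mm(E_L)\le2\mm(w>cL)$ for a small $c>0$. So $\mm(E_L)\to0$ as $L\to\infty$. Let $L_*\ge L_0$, and for $j\ge0$ put $\Lambda_j=L_*(2-2^{-j})$ and $N_j=\mm(E_{\Lambda_j})$. Let $L'<L''$ divide $[\Lambda_j,\Lambda_{j+1}]$ into three equal parts. Apply (\ref{dg1}) with $L=L'$ to the set $\{w>L''\}$, and with $L=\Lambda_{j+1}$ to the set $E_{\Lambda_{j+1}}\cap\{w\le L''\}$. In both cases the integrand is at least $c4^{-j}$. Using (\ref{dg2}), we obtain
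$$
N_{j+1}\le C4^j\bigl(\ell(L')^\alpha+\ell(\Lambda_{j+1})^\alpha\bigr)N_j\le C8^jN_j^{1+\alpha\beta},
$$
with $C$ independent of $L_*$. If $L_*$ is large, then $N_0$ is small and $N_j\to0$. Hence $w\le2L_*$ almost everywhere.
\end{proof}

\section{Sobolev estimates for $\varphi$}

Fix $0<r_0<R$ and a point $a\in A$. We differentiate $\varphi$ along the homotheties
$$
g_\tau(x)=a+e^{-\tau}(x-a).
$$
For $\tau\ge0$ they map $A$ into itself, and this is why no assumption on $\partial A$ is needed. Put $Y=(r_0,R)\times S^{d-1}$, $u=\max(\varphi,r_0)$, and
$$
\psi(x)=\min_{[x,a]\cap A}u\quad(x\in\R^d),\qquad h(r,\theta)=\langle a,\theta\rangle-H(r,\theta),\qquad w=\frac{h_+}{H_r}.
$$
By Lemma \ref{basic}, $w(T(x))=\langle a-x,\nabla\varphi(x)\rangle_+$. The function $\psi$ has the following properties.

\begin{itemize}
\item[P1)] $\psi(g_\tau x)$ is nondecreasing in $\tau$. For $r\ge r_0$ the set $\{\psi\le r\}$ is closed and convex. Indeed, it is $\R^d$ if $a\in A_r$, and $a+[1,\infty)\cdot(A_r-a)$ otherwise.
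\item[P2)] If $\psi(z)\le r$ and $h(r,\theta)>0$, then $\langle a-z,\theta\rangle\ge h(r,\theta)$. This follows from the description in P1).
\item[P3)] If $y\in[x,a]$ and $\psi(y)>\psi(x)$, then $u(x')=\psi(x)$ for some $x'\in[x,y)\cap A$, and $y\in A$, $\varphi(y)=\psi(y)$. Indeed, the minimum defining $\psi(x)$ cannot be attained on $[y,a]$. For $z\in[y,a]$ we have $u(y)\le\max(u(x'),u(z))$, and $u(y)>u(x')$, so $u(y)\le u(z)$.
\end{itemize}

For $L>0$ let $O_L$ be the set of $x\in\R^d$ such that
\begin{equation}\label{defO}
\psi(g_\tau x)-\psi(x)>L\tau
\end{equation}
for some $\tau>0$. Let $\ell(L)\le R$ be the supremum of $L\tau$ over all such pairs $(x,\tau)$, and $0$ if there are none. Let
$$
E_L=\{(r,\theta)\in Y\colon\ 0<h(r,\theta)<e^\tau h(r+L\tau,\theta)\ \mbox{ for some }\tau>0\}.
$$
The sections of $E_L$ are the sets of Lemma \ref{sun2} for $h(\cdot,\theta)$ on $(r_0,R]$; note that $h(s,\theta)\le0$ for $s\ge R$. We denote the corresponding sets of maximum points by $\Sigma(r,\theta)$. Up to null sets, $\{w>L\}\subset E_L\subset\{w>0\}$ in $Y$.

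Let $m$ be a positive continuous function on $\R^d$, and let $Q$ be a bounded upper semicontinuous function on $\overline Y$, such that
$$
m\le\rho_0\le\kappa_0m\ \mbox{ on }A,\qquad P\le Q\ \mbox{ on }Y .
$$
On $E_L$ define the upper semicontinuous function
$$
Q_L(r,\theta)=\max_{s\in\Sigma(r,\theta)}Q(s,\theta).
$$
In the coordinates $x=a+e^{-\xi}\omega$, $\omega\in S^{d-1}$, the mapping $g_\tau$ is the shift of $\xi$ by $\tau$. Write $\psi(x)=f_\omega(\xi)$ and $m\,dx=W\,d\xi\,d\omega$, where $W=e^{-d\xi}m$. The singular part is measured by
$$
\sigma=\int_{S^{d-1}}\int_\R W\,dD_sf_\omega\,d\omega .
$$

\begin{proposition}\label{keyPhi}
Suppose that $k^{-1}\le e^{-d\tau}m(g_\tau x)/m(x)\le k$ for $x\in O_L$ and $0\le\tau\le\ell(L)/L$. Then
\begin{align}
\int_{E_L}w\,d\nu+\sigma&\le\kappa_0k^2L\int_{E_L}Q_L\,dr\,d\theta,\label{key1}\\
\int_{E_L}\frac{Q_L}{w}\,dr\,d\theta&\le\frac1L\int_{E_L}Q_L\,dr\,d\theta .\label{key2}
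\end{align}
In addition, $0<s-r\le\ell(L)$ for $(r,\theta)\in E_L$ and $s\in\Sigma(r,\theta)$.
\end{proposition}

\begin{proof}
1) On $E_L$ we have $1/w=-h_r/h$, and $Q_L$ is constant on each component of each section. So (\ref{key2}) follows from Lemma \ref{sun2}.

2) Let $(r,\theta)\in E_L$ and $r+L\tau\in\Sigma(r,\theta)$, and let $x$ be a support point of $A_r$ in the direction $\theta$. Then
$$
\langle a-g_\tau x,\theta\rangle=e^{-\tau}h(r,\theta)<h(r+L\tau,\theta).
$$
By P2), $\psi(g_\tau x)>r+L\tau\ge\psi(x)+L\tau$. This proves the last assertion and the inclusion $T^{-1}(E_L)\subset O_L$.

Now let $x\in A'$ and $T(x)=(r,\theta)\in E_L$. By P2) and Lemma \ref{basic},~3), we have $\psi(x)=r$. Again by P2),
$$
h(\psi(g_\tau x),\theta)\le e^{-\tau}h(r,\theta)\qquad(\tau\in\R),
$$
with equality at $\tau=0$. Differentiating at $\tau=0$, we find $f_\omega'=w\circ T$ almost everywhere on $T^{-1}(E_L)$. Lemma \ref{sun1}, applied on each ray, now gives
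$$
\int_{E_L}w\,d\nu+\sigma\le\kappa_0\Bigl(\int_{O_L}f_\omega'\,m\,dx+\sigma\Bigr)\le\kappa_0kL\int_{O_L}m\,dx .
$$
It remains to prove that
\begin{equation}\label{main}
\int_{O_L}m\,dx\le k\int_{E_L}Q_L\,dr\,d\theta .
\end{equation}

3) Fix $N$, let $\tau_j=j2^{-N}$ for $j\ge0$, and put
$$
\tilde\psi(x)=\max_{j\ge0}\bigl(\psi(g_{\tau_j}x)-L\tau_j\bigr).
$$
Only finitely many $j$ matter. By P1), $\tilde\psi$ has closed convex sublevel sets, and the sets $O^{(N)}=\{\tilde\psi>\psi\}$ increase to $O_L$ as $N\to\infty$. Split $O^{(N)}$ into Borel sets $V_j$, $j\ge1$, according to the least maximizing index.

Let $x\in V_j$ and $y=g_{\tau_j}x$. By P3), $y\in A$ and $\varphi(y)=\psi(y)$. After removing a null set from $V_j$, we have $y\in A'$. Write $T(y)=(s,\theta)$ and $r=s-L\tau_j=\tilde\psi(x)$. Let $Z_j$ be the set of all points $(r,\theta)$ obtained in this way. It is a translate of $T(g_{\tau_j}V_j)$ in the variable $r$. Therefore
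\begin{equation}\label{piece}
\int_{V_j}m\,dx\le k\,\mu(g_{\tau_j}V_j)=k\,\nu(T(g_{\tau_j}V_j))\le k\int_{Z_j}Q(r+L\tau_j,\theta)\,dr\,d\theta .
\end{equation}

We claim that $Z_j\subset E_L$. Take $x'$ from P3). Since $r_0\le\psi(x)<r<s$, Lemma \ref{basic},~3) gives
$$
\langle x',\theta\rangle\le H(\psi(x),\theta)<H(r,\theta)<H(s,\theta)=\langle y,\theta\rangle .
$$
So $\langle\cdot,\theta\rangle$ increases strictly along the segment from $x$ to $a$. Hence $h(s,\theta)=\langle a-y,\theta\rangle>0$ and
$$
e^{\tau_j}h(s,\theta)=\langle a-x,\theta\rangle\ge\langle a-x',\theta\rangle>h(r,\theta)\ge h(s,\theta),
$$
as claimed.

Next, by P2), every $z$ with $\tilde\psi(z)\le r$ satisfies
$$
\langle a-z,\theta\rangle\ge e^{\tau_i}h(r+L\tau_i,\theta)
$$
for all $i$ for which the right-hand side is positive. Equality holds for $z=x$ and $i=j$. This has two consequences.
\begin{itemize}
\item[a)] The point $x$ is a support point of $\{\tilde\psi\le r\}$ in the direction $\theta$.
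\item[b)] The number $\tau_j$ maximizes $e^\tau h(r+L\tau,\theta)$ over the grid $\{\tau_i\}$.
\end{itemize}
If $(r,\theta)\in Z_i\cap Z_j$ with $i\ne j$, then by a) the convex set $\{\tilde\psi\le r\}$ has two different support points in the direction $\theta$. By Fubini's theorem, $Z_i\cap Z_j$ is a null set.

Define $Q^{(N)}(r,\theta)=Q(r+L\tau_j,\theta)$ on $Z_j$, and $Q^{(N)}=0$ elsewhere. Summing (\ref{piece}) over $j$, we get
$$
\int_{O^{(N)}}m\,dx\le k\int_{E_L}Q^{(N)}\,dr\,d\theta .
$$
By b) and the continuity of $h$, the points $r+L\tau_j$ can accumulate, as $N\to\infty$, only at points of $\Sigma(r,\theta)$. Hence $\limsup_NQ^{(N)}\le Q_L$ almost everywhere. Since $Q$ is bounded, Fatou's lemma gives (\ref{main}).
\end{proof}

We say that {\it condition $(\kappa,r_0)$} holds if there are positive continuous functions $q_0$ on $A$ and $q_1$ on $\{r_0\le|y|\le R\}$ such that
$$
1\le\rho_0/q_0\le\kappa_0,\qquad1\le\rho_1/q_1\le\kappa_1,\qquad\kappa_0\kappa_1=\kappa .
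$$
By A2) and A3), for every $r_0$ it holds with constant $q_i$ and some finite $\kappa$. For continuous densities it holds with $\kappa=1$, and we set $p(1)=\infty$.

\begin{theorem}\label{thmPhi}
{\bf (Sobolev estimate for $\varphi$)} Assume condition $(\kappa,r_0)$ and let $1<p<p(\kappa)$. Then $\max(\varphi,r_0)\in W^{1,p}_{loc}(\Int A)$ and
\begin{equation}\label{estPhi}
\sup_{a\in A}\int_{\{\varphi>r_0\}}\langle a-x,\nabla\varphi(x)\rangle_+^p\,dx<\infty .
\end{equation}
If $\partial A$ is of class $C^2$ with positive Gauss curvature, then $\max(\varphi,r_0)\in W^{1,p}(\Int A)$.
\end{theorem}

\begin{proof}
Increasing $\kappa_1$ slightly, we may assume that $q_1$ is smooth. Put $Q=\kappa_1r^{d-1}q_1$, so that $P\le Q\le\kappa_1P$. Replace $\varphi$ by $\Psi(\varphi)$, where $\Psi(r)=e^{\Lambda r}-1$. This preserves the level sets and does not affect the assertions, while $P$ and $Q$ are divided by $\Psi'$. Taking $\Lambda$ large, we may thus assume that $Q$ is nonincreasing in $r$. Then $Q_L\le Q$.

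Let $m$ be the composition of $q_0$ with the nearest point projection onto $A$. By P3) and the bound $\ell(L)\le R$, the set $O_L$ lies within distance $C/L$ of $A$ for $L\ge1$. So in Proposition \ref{keyPhi} we can take $k\to1$ as $L\to\infty$, uniformly in $a$. Choose $\kappa'>\kappa$ with $p<p(\kappa')$. For large $L$ the hypotheses of Lemma \ref{gehring} hold with $\kappa'$, $\mm=Q\,dr\,d\theta$ and $\mm_L=Q_L\,dr\,d\theta$. Hence $w$ is bounded in $L^p(Y)$ uniformly in $a$, which is (\ref{estPhi}). Moreover, (\ref{key1}) gives $\sigma\le CL^{1-p(\kappa')}$ for all large $L$. Thus $\sigma=0$, and $\psi$ is absolutely continuous on almost every ray from $a$.

The difference $u-\psi$ does not increase as $x\in A$ moves towards $a$. Indeed, let $y\in[x,a]$. If $\psi(y)>\psi(x)$, then $u(y)=\psi(y)$ by P3). If $\psi(y)=\psi(x)$, then $u(z)\le u(x)$ for some $z\in[y,a]$, and so $u(y)\le u(x)$. It follows that $\langle a-x,Du\rangle$ is bounded above by an absolutely continuous measure in $\Int A\setminus\{a\}$. Write $D_su=\zeta|D_su|$ with $|\zeta|=1$. Then for $|D_su|$-almost every $x$ we have $\langle a-x,\zeta(x)\rangle\le0$ for all $a$ in a countable dense subset of $A$. This is impossible at an interior point, so $D_su=0$. For every unit vector $e$,
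$$
\int_A\langle a-x,e\rangle_+^p\,da\ge c\dist(x,\partial A)^{p+d}.
$$
Integrating (\ref{estPhi}) in $a$, we conclude that $u\in W^{1,p}_{loc}(\Int A)$.

Finally, let $\partial A$ be $C^2$ with positive curvature, and assume $0\in\Int A$. We continue the flow outwards by setting $A_r=(1+\varepsilon(r-R))^{1/d}A$ for $R<r\le R+1$. Outside $A$ put $\rho_0(\lambda x)=m(\lambda x)=q_0(x)$ for $x\in\partial A$, $\lambda>1$. Let $x_\theta\in\partial A$ be the point with normal $\theta$, and $K_A$ the curvature of $\partial A$. The extended mapping takes the extended measure to $P\,dr\,d\theta$, where
$$
P(r,\theta)=\frac{\varepsilon}{d}\,\frac{H(R,\theta)\,q_0(x_\theta)}{K_A(x_\theta)}\qquad(R<r\le R+1).
$$
Put $Q=P$ for $r>R$. For small $\varepsilon$ the function $Q$ is still nonincreasing in $r$ and upper semicontinuous. The total mass plays no role above, so the argument applies to $A_{R+1}$, whose interior contains $A$.
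\end{proof}

\begin{remark}
Suppose that $\rho_1$ and $1/\rho_1$ are bounded on the whole ball. Taking $\Psi(r)=r^d$, we can use constant $m$ and $Q$, and the estimates do not depend on $r_0$. Hence $\varphi^d\in W^{1,p}_{loc}(\Int A)$ for $p<p(\kappa)$, where $\kappa=\frac{\sup\rho_0\,\sup\rho_1}{\inf\rho_0\,\inf\rho_1}$.
\end{remark}

\section{Sobolev estimates for $H$}

We now exchange the roles of $A$ and $B_R$. Assume condition $(\kappa,r_0)$, and put $m=q_0$ and $Q=\kappa_1r^{d-1}q_1$. A translation of $A$ does not change $H_r$, so we assume $0\in\Int A_{r_0}$. Define
$$
\widehat H(r,\theta)=H(\max(r,r_0),\theta),\qquad\gamma_\tau(r)=R-e^{-\tau}(R-r)\qquad(-\infty<r\le R),
$$
and put $Q(r,\theta)=Q(r_0,\theta)$ for $r<r_0$. On $X=A\setminus A_{r_0}$ let
$$
v(x)=\frac{R-\varphi(x)}{\langle x,\nabla\varphi(x)\rangle}=\frac{(R-r)H_r}{H}\,(T(x)).
$$
Let $O_L^*$ be the set of $(r,\theta)$ with $r<R$ such that
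\begin{equation}\label{defOs}
\widehat H(\gamma_\tau r,\theta)>e^{L\tau}\widehat H(r,\theta)
\end{equation}
for some $\tau>0$. Let $\ell^*(L)$ be the supremum of $L\tau$ over all such $r,\theta,\tau$, and $0$ if there are none. Since $\log\widehat H$ is bounded, so is $\ell^*$. In (\ref{defOs}) we have $\gamma_\tau r>r_0$, so $\gamma_\tau r-r\le R(e^\tau-1)\le C/L$ for $L\ge1$. By (\ref{holdH}),
\begin{equation}\label{ells}
\ell^*(L)\le CL^{-1/d}\qquad(L\ge1).
\end{equation}
Let
$$
E_L^*=\{x\in X\colon\ e^{L\tau}x\in A\ \mbox{ and }\ \varphi(e^{L\tau}x)<\gamma_\tau\varphi(x)\ \mbox{ for some }\tau>0\}.
$$
On each ray $x=e^t\omega$ this is the set of Lemma \ref{sun2} for the function $R-\varphi(e^t\omega)$, whose logarithmic derivative is $-1/v$. In particular $\{v>L\}\subset E^*_L$ up to a null set.

Finally, put $r=R-e^{-\xi}$, $f_\theta(\xi)=\log\widehat H(r,\theta)$, and
$$
\sigma^*=\int_{S^{d-1}}\int_\R e^{-\xi}Q\,dD_sf_\theta\,d\theta .
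$$

\begin{proposition}\label{keyH}
Suppose that for $0\le L\tau\le\ell^*(L)$ the ratios
$$
\frac{e^{-\tau}Q(\gamma_\tau r,\theta)}{Q(r,\theta)}\quad\bigl((r,\theta)\in O_L^*\bigr),\qquad\frac{e^{dL\tau}m(e^{L\tau}x)}{m(x)}\quad\bigl(x,\,e^{L\tau}x\in A\bigr)
$$
lie in $[k^{-1},k]$. Then
\begin{align}
\int_{O_L^*}Q\,dr\,d\theta&\le\kappa k^2\int_{E_L^*}m\,dx,\label{dual0}\\
\int_{E_L^*}v\,m\,dx+\sigma^*&\le\kappa k^3L\int_{E_L^*}m\,dx,\label{dual1}
\end{align}
and there is a function $m_L$ on $E_L^*$ with $m/k\le m_L\le m$ and
\begin{equation}\label{dual2}
\int_{E_L^*}\frac{m_L}{v}\,dx\le\frac1L\int_{E_L^*}m_L\,dx .
\end{equation}
\end{proposition}

\begin{proof}
1) Let $x\in E_L^*$, with $\tau$ as in the definition. Choose $r\in[r_0,\varphi(x))$ with $\varphi(e^{L\tau}x)<\gamma_\tau r$, and $\theta$ with $\langle x,\theta\rangle>H(r,\theta)$. Then
$$
H(\gamma_\tau r,\theta)\ge e^{L\tau}\langle x,\theta\rangle>e^{L\tau}H(r,\theta),
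$$
so $L\tau\le\ell^*(L)$. Hence the components of $E_L^*$ on a ray have length at most $\ell^*(L)$ in the variable $t$. Define $m_L$ by replacing $e^{dt}m(e^t\omega)$, on each component, by its infimum there. Lemma \ref{sun2} gives (\ref{dual2}).

2) Let $x\in E_L^*\cap A'$ and $T(x)=(r,\theta)$. By Lemma \ref{basic},~3),
$$
H(\gamma_\tau r,\theta)>H(\varphi(e^{L\tau}x),\theta)\ge e^{L\tau}H(r,\theta).
$$
So $T(x)\in O_L^*$. Since $f_\theta'=(R-r)H_r/H$ for $r>r_0$, Lemma \ref{sun1} gives
$$
\int_{E_L^*}v\,m\,dx+\sigma^*\le\int_{O_L^*}f'_\theta\,Q\,dr\,d\theta+\sigma^*\le kL\int_{O_L^*}Q\,dr\,d\theta .
$$
Thus (\ref{dual1}) follows from (\ref{dual0}).

3) Let $\tau_j=j2^{-N}$ and
$$
\widetilde H(r,\theta)=\max_{j\ge0}e^{-L\tau_j}\widehat H(\gamma_{\tau_j}r,\theta).
$$
The sets $\{\widetilde H>\widehat H\}$ increase to $O_L^*$ as $N\to\infty$. Split such a set into parts $V_j$, $j\ge1$, according to the least maximizing index. For $(r,\theta)\in V_j$ we have $\gamma_{\tau_j}r>r_0$. After removing a null set, $(\gamma_{\tau_j}r,\theta)=T(y)$ with $y\in A'$. Put $x=e^{-L\tau_j}y$, and let $Z_j$ be the set of these points. Since
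$$
\langle x,\theta\rangle=\widetilde H(r,\theta)>\widehat H(r,\theta),
$$
we have $x\in X$ and $\varphi(x)>r$. So $\varphi(y)=\gamma_{\tau_j}r<\gamma_{\tau_j}\varphi(x)$, that is, $Z_j\subset E_L^*$.

The sets $Z_j$ are disjoint. Indeed, suppose that $(r,\theta)\in V_j$ and $(r',\theta')\in V_i$ produce the same $x$, where $r\le r'$. With $y$ as above,
\begin{align*}
\widetilde H(r',\theta')=e^{-L\tau_j}\langle y,\theta'\rangle&\le e^{-L\tau_j}H(\gamma_{\tau_j}r,\theta')\\
&\le e^{-L\tau_j}H(\gamma_{\tau_j}r',\theta')\le\widetilde H(r',\theta').
\end{align*}
All these are equalities. By Lemma \ref{basic}, 2) and 3), we get $\theta'=\theta$ and $r'=r$, so $i=j$. Finally,
$$
\int_{V_j}Q\,dr\,d\theta\le k\kappa_1\,\nu(\gamma_{\tau_j}V_j)=k\kappa_1\,\mu(e^{L\tau_j}Z_j)\le\kappa k^2\int_{Z_j}m\,dx .
$$
Summing over $j$ and letting $N\to\infty$, we obtain (\ref{dual0}).
\end{proof}

\begin{theorem}\label{thmH}
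{\bf (Sobolev estimate for $H$)} Assume condition $(\kappa,r_0)$ and let $1<p<p(\kappa)$. Then $H(\cdot,\theta)$ is absolutely continuous on $[r_0,R]$ for almost every $\theta$, and
$$
\int_{\{r_0<|y|<R\}}\bigl((R-r)H_r\bigr)^p\,d\nu=\int_{\{\varphi>r_0\}}\Bigl(\frac{R-\varphi}{|\nabla\varphi|}\Bigr)^pd\mu<\infty .
$$
\end{theorem}

\begin{proof}
By (\ref{ells}) we can take $k\to1$ as $L\to\infty$. Choose $\kappa'>\kappa$ with $p<p(\kappa')$. For large $L$ we have $\kappa k^4\le\kappa'$, so Lemma \ref{gehring} applies to $v$ with $\mm=m\,dx$ and $\mm_L=m_L\,dx$. Hence $v\in L^p(X)$, and (\ref{dual1}) gives $\sigma^*\le CL^{1-p(\kappa')}\to0$. Since $H$ is continuous and lies between positive constants on $\overline Y$, both assertions follow.
\end{proof}

\section{Change of variables}

By Alexandrov's theorem, the boundary of a convex body is twice differentiable $\HH$-almost everywhere. The Gauss curvature $K$ is defined at such points. For a Borel set $B$ of such points one has
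\begin{equation}\label{area}
\int_BK\,d\HH=\HH({\rm n}(B)).
\end{equation}
In local charts this is the area formula for the gradient of a convex function; see \cite{Mc}. For $x\in A$ we denote by $K(x)$ the curvature of $\partial A_{\varphi(x)}$ at $x$.

\begin{theorem}\label{thmCV}
{\bf (Change of variables formula)} Under assumptions {\rm A1)--A3)},
$$
\varphi\in W^{1,1}(\Int A),\qquad H\in W^{1,1}((0,R)\times S^{d-1}).
$$
The equality
\begin{equation}\label{cv}
K\,|\nabla\varphi|\,\varphi^{d-1}\rho_1(T)=\rho_0
\end{equation}
holds almost everywhere in $A$. For almost every $r$ it also holds $\HH$-almost everywhere on $\partial A_r\cap\Int A$. In particular, $K>0$ at $\HH$-almost every point of these surfaces.
\end{theorem}

\begin{proof}
For every $r_0>0$ condition $(\kappa,r_0)$ holds with some $\kappa$. By Theorem \ref{thmPhi}, $\max(\varphi,r_0)$ has no singular derivative. By the coarea formula, the total variation of $\varphi-\max(\varphi,r_0)$ is at most $r_0\HH(\partial A)$. Letting $r_0\to0$, we get $D_s\varphi=0$. The assertion about $H$ follows from Theorem \ref{thmH}, since $H$ is bounded, monotone in $r$ and Lipschitz in $\theta$.

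Now $|D\varphi|=|\nabla\varphi|\,dx$, and $\nabla\varphi\ne0$ almost everywhere. By (\ref{coarea}), a Borel subset of $\Int A$ is Lebesgue null if and only if it meets almost every $\partial A_r$ in an $\HH$-null set. By Lemma \ref{basic}, 2) and 3), a point $x\in A'$ lies on $\partial A_r$ only for $r=\varphi(x)$. Hence $K$ is defined on a Borel set $A''\subset A'$ of full measure. We finish as in \cite{K}. For Borel $B\subset A''$, formulas (\ref{coarea}) and (\ref{area}) give
$$
\int_BK|\nabla\varphi|\,dx=\int_0^R\HH\bigl({\rm n}(B\cap\partial A_r)\bigr)\,dr=\int_{T(B)}dr\,d\theta=\int_B\frac{\rho_0}{P(T)}\,dx .
$$
So (\ref{cv}) holds outside a Lebesgue null set, and this set is $\HH$-null on almost every level surface.
\end{proof}

\begin{corollary}
Assume condition $(\kappa,r_0)$ and let $1<p<p(\kappa)$. For every compact set $\Omega\subset\Int A\setminus A_{r_0}$,
$$
\int_{r_0}^R\int_{\Omega\cap\partial A_r}\bigl(K^{1+p}+K^{1-p}\bigr)\,d\HH\,dr<\infty .
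$$
\end{corollary}

\begin{proof}
By (\ref{holdH}), $\sup_\Omega\varphi<R$. By (\ref{coarea}) and (\ref{cv}), the integral is at most $C\int_\Omega(|\nabla\varphi|^{-p}+|\nabla\varphi|^p)\,dx$. Apply Theorems \ref{thmPhi} and \ref{thmH}.
\end{proof}

\section{H\"older densities}

For H\"older densities the errors in Propositions \ref{keyPhi} and \ref{keyH} are bounded by powers of $\ell$ and $\ell^*$. These lengths are in turn controlled by the measures of $E_L$ and $E_L^*$.

\begin{theorem}\label{thmLip}
Let $0<\alpha\le1$. Suppose that $\rho_0$ is $\alpha$-H\"older on $A$ and $\rho_1$ is $\alpha$-H\"older on $\{r_0\le|y|\le R\}$. Then $\max(\varphi,r_0)$ is locally Lipschitz in $\Int A$, and
$$
|\nabla\varphi|\ge c\,(R-\varphi)\quad\mbox{a.e. on }\{\varphi>r_0\}
$$
for some $c>0$. Consequently, $K$ and $1/K$ are essentially bounded on compact subsets of $\Int A\setminus A_{r_0}$.
\end{theorem}

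\begin{proof}
We take $m=\rho_0$, extended by the nearest point projection, and $Q=P$. Let $L\ge1$.

1) {\it Upper bound.} Fix $a\in\Int A$ and use the notation of Section 4. We can take $k=1+C\ell(L)^\alpha$. By the last assertion of Proposition \ref{keyPhi}, both $Q_L/P$ and $P/Q_L$ are at most $1+C\ell(L)^\alpha$. Adding (\ref{key1}) divided by $L$ to (\ref{key2}) multiplied by $L$, we obtain (\ref{dg1}) with $\mm=\nu|_Y$. Put
$$
M(L)=\sup_{x,\ \tau\ge0}\bigl(\psi(g_\tau x)-\psi(x)-L\tau\bigr).
$$
By (\ref{defO}), $\ell(L')\le L'M(L)/(L'-L)$ for $L'>L$. So (\ref{dg2}) will follow from
\begin{equation}\label{lowE}
\nu(E_L)\ge c\,M(L)^{d^2}.
\end{equation}

We first show that
\begin{equation}\label{strict}
H(s,\theta)-H(r,\theta)\ge c\,(s-r)^{d+1}\qquad\mbox{if }r_0\le r<s\mbox{ and }h(s,\theta)\ge0 .
\end{equation}
Let $\delta=\dist(a,\partial A)$, and choose $a'\in A$ with $\langle a',\theta\rangle=H(R,\theta)$. Then $\langle a',\theta\rangle-H(s,\theta)\ge\delta$. It suffices to treat the case $H(s,\theta)-H(r,\theta)<\eta\le c'\delta$, with a small fixed $c'$, and to prove $\eta\ge c(s-r)^{d+1}$. For $|\theta'-\theta|\le\eta$ we have
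$$
\langle a',\theta'\rangle-H(s,\theta')\ge\frac\delta2,\qquad\int_r^sH_r(t,\theta')\,dt\le C\eta .
$$
By Jensen's inequality, $\int_r^sH_r(t,\theta')^{-d}dt\ge c(s-r)^{d+1}\eta^{-d}$. Integrate over these $\theta'$. The densities are continuous, so (\ref{estPhi}) holds with $p=d$, uniformly in the point $a'$. This gives $(s-r)^{d+1}\eta^{-1}\le C$ and proves (\ref{strict}).

Now let $\varepsilon=M(L)/6>0$. Choose $x$ and $\tau>0$ such that $y=g_\tau x$ satisfies $\psi(y)-\psi(x)-L\tau>3\varepsilon$, and put $s=\psi(y)-\varepsilon$. The segment $[y,a]$ does not meet $A_s$. So there is $\theta$ with $H(s,\theta)<\min(\langle y,\theta\rangle,\langle a,\theta\rangle)$. For $\psi(x)<r<\psi(x)+\varepsilon$ we have $r+L\tau<s-\varepsilon$, and by P2)
$$
h(s,\theta)>\langle a-y,\theta\rangle=e^{-\tau}\langle a-x,\theta\rangle\ge e^{-\tau}h(r,\theta)>0 .
$$
By (\ref{strict}),
$$
h(r+L\tau,\theta)\ge e^{-\tau}h(r,\theta)+c\,\varepsilon^{d+1}.
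$$
Since $h$ is Lipschitz in $\theta$, we get $(r,\theta')\in E_L$ for all these $r$ and all $\theta'$ with $|\theta'-\theta|\le c''\varepsilon^{d+1}$. This set has measure at least $c\,\varepsilon^{1+(d+1)(d-1)}$, which proves (\ref{lowE}).

By Lemma \ref{degiorgi}, $\langle a-x,\nabla\varphi\rangle_+$ is essentially bounded on $\{\varphi>r_0\}$ for every $a\in\Int A$. A compact subset of $\Int A$ lies in the interior of the convex hull of finitely many such points $a$. Hence $|\nabla\varphi|$ is bounded on its intersection with $\{\varphi>r_0\}$. Since $D_s\varphi=0$, the function $\max(\varphi,r_0)$ is locally Lipschitz.

2) {\it Lower bound.} In Proposition \ref{keyH} we have $\kappa=1$ and can take $k=1+C\ell^*(L)^\alpha$. So (\ref{dual1}) and (\ref{dual2}) give (\ref{dg1}) for $v$, $E_L^*$, $\ell^*$ and $\mm=\mu|_X$. Let $M^*(L)$ be the supremum of
$$
\log\widehat H(\gamma_\tau r,\theta)-\log\widehat H(r,\theta)-L\tau
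$$
over $r<R$, $\theta$ and $\tau\ge0$. As before, $\ell^*(L')\le L'M^*(L)/(L'-L)$. Suppose that $M^*=M^*(L)>0$ and that this expression exceeds $M^*/2$ at $(r,\theta,\tau)$. By (\ref{holdH}), $R-r\ge c(M^*)^d$. By (\ref{holdH}), monotonicity in $r$ and Lipschitz continuity in $\theta$, the expression stays positive at $(r',\theta',\tau)$ for
$$
r<r'<r+c'(M^*)^d,\qquad|\theta'-\theta|<c'M^* .
$$
These points $(r',\theta')$ belong to $O_L^*$, and (\ref{dual0}) gives $\mu(E_L^*)\ge c(M^*)^{2d-1}$. Thus (\ref{dg2}) holds, and $v$ is bounded by Lemma \ref{degiorgi}. This is the lower bound for $|\nabla\varphi|$. The bounds for $K$ follow from (\ref{cv}).
\end{proof}

\section{Examples}

The following construction uses parabolically homogeneous profiles, in the spirit of Wang's elliptic counterexamples \cite{W}. We write $F\asymp G$ if $F/G$ lies between positive constants.

Let $U(s,t)$ be a $C^1$ function near $(0,0)$ which is even in $s$ and vanishes at $(0,0)$. Suppose that away from $(0,0)$ it is smooth with $U_t>0$ and $U_{ss}>0$, and that $U_s^2=o(U_{ss})$ at $(0,0)$. Write $x=(x_1,x')\in\R\times\R^{d-1}$ and $F(x,t)=U(x_1,t)+|x'|^2$. Fix a small $s_0>0$ and a much smaller $c>0$, and define $t_1>0$ by $U(0,t_1)=c$. The sets
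$$
C_t=\{x\colon\ |x_1|\le s_0,\ F(x,t)\le c\},\qquad-c\le t<t_1,
$$
are strictly convex bodies with $C^1$ boundaries, and they shrink to the origin as $t\to t_1$.

Put $A=C_{-c}$, $R=\sqrt{t_1+c}$, and $\varphi=\sqrt{t_1-t}$ on $\partial C_t$. Then $T=\varphi\cdot{\rm n}$ is a homeomorphism of $A$ onto $B_R$. It is smooth except at the origin and on the set $Z=\{x_1=0,\ |x'|^2=c\}\subset\Int A$, which corresponds to $(s,t)=(0,0)$. With $\nabla F=(U_s,2x')$, a direct computation gives
$$
|\nabla\varphi|=\frac{|\nabla F|}{2\varphi\,U_t},\qquad J:=\varphi^{d-1}|\nabla\varphi|K=\frac{(2\varphi)^{d-2}\,(U_s^2+2|x'|^2U_{ss})}{|\nabla F|^d\,U_t}.
$$
Let $\mu$ be the uniform distribution on $A$ and $\nu=\mu\circ T^{-1}$, so that $\rho_1(T)=\rho_0/J$. Near the origin $\varphi\asymp|\nabla F|\asymp|x|$, and hence $J\asymp1$. Near $Z$ we have $|\nabla\varphi|\asymp1/U_t$, and $J$ is the product of $U_{ss}/U_t$ and a positive continuous function.

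\begin{example}
{\it The exponent must depend on the bounds of the densities.} Let $j\ge2$ be even and
$$
U=s^{2j+2}+\varepsilon\,ts^{2j}+t^js^2+Nt^{j+1}.
$$
Choose $\varepsilon$ small and then $N$ large. By Young's inequality, $U_{ss}\asymp U_t\asymp s^{2j}+t^j$. So $\rho_0$ is constant and $\rho_1\asymp1$. Near $Z$ the integral of $|\nabla\varphi|^p$ is comparable to
$$
\iint(s^{2j}+t^j)^{1-p}\,ds\,dt,
$$
which diverges for $p\ge1+\frac{3}{2j}$. Thus for every $p>1$ there are densities bounded above and below for which $\varphi\notin W^{1,p}_{loc}(\Int A\setminus A_0)$.
\end{example}

\begin{example}
{\it Continuity does not suffice in Theorem \ref{thmLip}.} Let
$$
U=\Bigl(\frac{s^2}{2}+t\Bigr)\eta,\qquad\eta=-\frac{1}{\log(s^4+t^2)} .
$$
Then $U_t=\eta+O(\eta^2)$, $U_{ss}=\eta+O(\eta^2)$ and $U_s=O(|s|\eta)$. So $\rho_0$ is constant, and $\rho_1$ is positive and continuous on $B_R\setminus\{0\}$. However, $|\nabla\varphi|\asymp1/\eta$ is unbounded near $Z$.
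\end{example}

\begin{remark}
We do not claim that $p(\kappa)$ is the best exponent for a given $\kappa>1$. Our estimates concern $\nabla\varphi$, $H_r$ and the Gauss curvature. We do not prove higher integrability of the individual principal curvatures for merely bounded densities.
\end{remark}

\end{document}
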